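\documentclass{amsart}

\usepackage{amssymb}
\usepackage{tikz}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\RAT}{RAT}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sinv}{sinv}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\wex}{wex}
\DeclareMathOperator{\Neg}{neg}
\DeclareMathOperator{\cro}{crossing}
\DeclareMathOperator{\LRmax}{LRmax}
\DeclareMathOperator{\RLmin}{RLmin}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tile}{tile}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\topup}{top-up}
\DeclareMathOperator{\frow}{free-row}
\DeclareMathOperator{\fcell}{free-cell}
\newcommand{\A}{\mathcal{A}}

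\title{Rhombic alternative tableaux and bubble sort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Corteel, Kim, Mandelshtam, and
  Nadeau that their zigzag map is a bijection from rhombic alternative
  tableaux (RAT) to assembl\'ees which carries six statistics, among them
  free cells to crossings. Deleting the last strip of a RAT acts on the
  assembl\'ee as one pass of bubble sort, and the whole theorem follows
  from this by a single induction. The same recursion gives their refined
  enumeration formula for RAT.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Rhombic alternative tableaux} (RAT) were introduced by Mandelshtam
and Viennot \cite{MV1} to describe the stationary distribution of the
\emph{two-species partially asymmetric simple exclusion process} (PASEP),
in which heavy and light particles move on a segment with open ends. The
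boundary rates \(\alpha,\beta\) and the hopping rate \(q\) correspond to
the free rows, free columns, and free cells of a tableau. When there are
no light particles, RAT are equivalent to the \emph{permutation tableaux}
that Corteel and Williams \cite{CW} used for the ordinary PASEP.

Steingr\'imsson and Williams \cite{SW}, simplifying a construction of
Postnikov \cite{Pos}, mapped permutation tableaux to permutations by means
of zigzag paths. Under their bijection, the exponent of \(q\) becomes the
number of \emph{crossings} in the sense of Corteel \cite{Cor}. For two
species, permutations are replaced by \emph{assembl\'ees}. Mandelshtam and
Viennot \cite{MV2} found a bijection that accounts for \(\alpha\) and
\(\beta\), and asked for an interpretation of \(q\). This was supplied by
Corteel, Kim, Mandelshtam, and Nadeau \cite[Theorem~5.12]{CKMN}, who
extended the zigzag map to a bijection \(\zeta\) from RAT to assembl\'ees
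carrying six statistics. In the notation of Section~\ref{sec:prelim},
their theorem gives two expressions for the partition function:
\[
  \sum_{R\in\RAT^+(n,r)}
  \alpha^{\frow(R)}\beta^{\topup(R)}q^{\fcell(R)}y^{\row(R)}
  =\sum_{\tau\in\A(n,r)}
  \alpha^{\LRmax^*(\tau)}\beta^{\RLmin^*(\tau)}q^{\cro(\tau)}y^{\wex(\tau)}.
\]
The proof in \cite{CKMN} has three parts. A study of how zigzag paths
intersect shows that \(\zeta(R)\) is an assembl\'ee and identifies the
exponents of \(\alpha\) and \(\beta\). A recursion on corners, with a case
analysis of arc diagrams, gives injectivity and the exponent of \(q\).
Surjectivity then comes from the previously known fact that the two sets
have the same size.

In this paper, we prove the full theorem, for the same map \(\zeta\), by
one induction on the number of strips. We read an assembl\'ee with the
first letters of its blocks moved to the front. The diagonal strips and
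free rows then become the left-to-right maxima of a single word, and
deleting the last strip becomes one pass of bubble sort. This inverts
\(\zeta\) directly. It also accounts for the crossings, because they can be
expressed through the inversions of the same word. We never compare two
zigzag paths, and we use no earlier enumeration or bijection.

The closest earlier argument is that of Burstein \cite[Section~2]{Bur} for
permutation tableaux. He showed, by comparing zigzag paths, that removing
the leftmost column multiplies the permutation by a cycle which can be
read from left-to-right maxima; for crossings he refers to \cite{SW}.
Corteel and Hitczenko \cite{CH} enumerated permutation tableaux by adding
one row or column at a time. The factorization describing bubble sort is
found in \cite{AABCD}, and Bouvel, Cioni, and Ferrari \cite{BCF} indexed
the preimages of a permutation by subsets of its left-to-right maxima. Our
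formula for crossings is a version for assembl\'ees of classical identities
between inversions and displacement \cite{CSZ}. Its proof splits the
inversions as in a standard proof of an inequality of Diaconis and Graham
\cite{DG}; see \cite[Exercise~5.28]{Gri}. What we add is the reading order
that lets these ideas apply to diagonal strips, and the derivation of all
the statistics from bubble sort. Everything we need is proved below.

The paper is organized as follows. Section~\ref{sec:prelim} contains the
definitions. In Section~\ref{sec:zigzag}, we state and prove the theorem.
In Section~\ref{sec:application}, we apply the strip recursion to the
refined enumeration of RAT.

\section{Preliminaries}\label{sec:prelim}

In this section we recall the objects and statistics of \cite{CKMN}. That
paper allows the labels to form any nonempty finite set of positive
integers. Only their relative order enters the definitions, so we may take
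this set to be \([n]=\{1,\dots,n\}\).

For a word \(v=v_1\cdots v_n\), let \(\inv(v)\) be the number of pairs
\(i<j\) with \(v_i>v_j\). A letter is an \emph{LR-maximum} if it exceeds
all letters to its left, and an \emph{RL-minimum} if it is less than all
letters to its right. We write \(\bar a\) for \(-a\).

\subsection{Assembl\'ees and their arc diagrams}

An \emph{assembl\'ee} on \([n]\) is a set of nonempty words, called
\emph{blocks}, that together use each element of \([n]\) exactly once. The
first letter of a block is its \emph{head}. We concatenate the blocks in
increasing order of their heads and negate the heads, so that
\(\{549,\,61,\,7382\}\) becomes
\(\bar5\,4\,9\,\bar6\,1\,\bar7\,3\,8\,2\). Thus an assembl\'ee is the same
as a signed permutation \(\tau=\tau(1)\cdots\tau(n)\) whose set
\(\Neg(\tau)=\{d_1<\dots<d_r\}\) of positions of negative entries satisfies
\[
  d_1=1\qquad\text{and}\qquad|\tau(d_1)|<\dots<|\tau(d_r)|.
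\]
Let \(\A(n)\) be the set of assembl\'ees on \([n]\), and \(\A(n,r)\) the
set of those with \(r\) blocks.

\begin{defn}
  Let \(\tau\in\A(n)\). Its \emph{shape} \(\sh(\tau)\) is the word whose
  \(i\)th letter is \(2\) if \(\tau(i)\ge i\), is \(1\) if \(\tau(i)<0\),
  and is \(0\) if \(0<\tau(i)<i\). Put \(\sinv(\tau)=\inv(\sh(\tau))\),
  and let \(\wex(\tau)\) be the number of \(2\)'s in \(\sh(\tau)\). The
  entry \(\tau(i)\) is
  \begin{itemize}
  \item a \emph{special LR-maximum} if \(\tau(i)>|\tau(k)|\) whenever
    \(k<i\) or \(k\in\Neg(\tau)\);
  \item a \emph{special RL-minimum} if \(0<\tau(i)<|\tau(k)|\) whenever
    \(k>i\) or \(k\in\Neg(\tau)\).
  \end{itemize}
  These entries are counted by \(\LRmax^*(\tau)\) and \(\RLmin^*(\tau)\).
\end{defn}

\begin{defn}
  The \emph{arc diagram} of \(\tau\in\A(n,r)\) has an upper arc
  \((i,\tau(i))\) whenever \(\tau(i)\ge i\), and a lower arc
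  \((\tau(i),i)\) whenever \(0<\tau(i)<i\). For each \(p\in[r]\), it also
  has an upper arc \((-p,|\tau(d_p)|)\) and a lower arc \((-p,d_p)\). A
  \emph{crossing} is a pair \(((a,b),(c,d))\) of upper arcs with
  \(a<c\le b<d\), or of lower arcs with \(a<c<b<d\). The number of
  crossings is \(\cro(\tau)\).
\end{defn}

\subsection{Rhombic alternative tableaux}

A word \(w\in\{0,1,2\}^n\) defines a path, the \emph{southeast border},
with a step south for each \(2\), southwest for each \(1\), and west for
each \(0\). Label its edges \(1,\dots,n\) in order. Now sort \(w\) by
repeatedly exchanging the leftmost decreasing pair of adjacent letters,
with each letter keeping its label. An exchange moves the path across one
\emph{cell}, which is a square or a rhombus. The cells form the
\emph{rhombic diagram} \(\Gamma_w\), and the final path is its
\emph{northwest border}. The cells swept by the edge labeled \(i\), if any,
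form \emph{strip \(i\)}. It is a \emph{row}, a \emph{diagonal strip}, or a
\emph{column} according as \(w_i\) is \(2\), \(1\), or \(0\). Two strips
\(i<j\) share a cell, denoted \((i,j)\), exactly when \(w_i>w_j\).

\begin{defn}
  A \emph{RAT} \(R\) of shape \(\sh(R)=w\) is a filling of some cells of
  \(\Gamma_w\) with one arrow each, such that no arrow points to another.
  Here an \emph{up-arrow} must lie in a column and a \emph{left-arrow} in
  a row, and the arrow \emph{points to} the cells of that column or row
  between it and the northwest border. The RAT is \emph{extended} if
  \(w_1=1\) and every column has an up-arrow. Let \(\RAT^+(n)\) be the set
  of extended RAT with \(n\) strips, and \(\RAT^+(n,r)\) the set of those
  with \(r\) diagonal strips.
\end{defn}

Deleting strip \(1\) identifies extended RAT with arbitrary RAT having one
strip fewer, so we work only with extended ones. A row is \emph{free} if it
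has no left-arrow. A cell is \emph{free} if it is empty and no arrow points
to it. We write \(\diag(R)\) for the set of labels of the diagonal strips.
The numbers of cells, rows, free rows, free cells, and up-arrows in strip
\(1\) are \(\tile(R)\), \(\row(R)\), \(\frow(R)\), \(\fcell(R)\), and
\(\topup(R)\), respectively. See Figure~\ref{fig:RAT}.

\begin{figure}
  \centering
  \begin{tikzpicture}[scale=.62]
    \fill[gray!25] (0,0)--(1,0)--(1,3)--(4,6)--(3,6)--(0,3)--cycle;
    \foreach \x/\y in {0/0,0/1,0/2,1/1,1/2,3/2,3/3}
      \draw (\x,\y) rectangle ++(1,1);
    \foreach \x/\y in {2/1,2/2,4/2,4/3}
      \draw (\x,\y)--++(1,1)--++(0,1)--++(-1,-1)--cycle;
    \foreach \x/\y in {0/3,1/3,1/4,2/4,3/4,2/5,3/5,4/5}
      \draw (\x,\y)--++(1,0)--++(1,1)--++(-1,0)--cycle;
    \foreach \x/\y in {5/5.5,3/4.5,3/5.5}
      \node at (\x,\y) {\small\(\nearrow\)};
    \node at (2.5,3) {\small\(\swarrow\)};
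    \node at (.5,.5) {\small\(\leftarrow\)};
    \foreach \x/\y in {.5/1.5,1.5/1.5,3.5/2.5,3.5/3.5,2.5/2,4.5/3,4.5/4,
      4/4.5,1/3.5,2/3.5,2/4.5}
      \fill (\x,\y) circle (2.5pt);
    \foreach \x/\y/\k in {5.7/5.3/1,5.25/4.5/2,5.25/3.5/3,4.7/2.3/4,
      3.5/1.75/5,2.7/1.3/6,1.6/.75/7,1.2/.4/8,.5/-.25/9,
      2.3/5.7/1,1.3/4.7/4,.3/3.7/6,-.25/2.5/2,-.25/1.5/3,-.25/.5/8,
      3.5/6.25/9,4.5/6.25/7,5.5/6.25/5}
      \node at (\x,\y) {\tiny\k};
  \end{tikzpicture}
  \caption{An extended RAT of shape \(122101020\), taken from \cite{CKMN}.
    Dots mark the free cells. The last strip, which is shaded, meets the
    strips \(1,4,6,2,3,8\) in this order.}
  \label{fig:RAT}
\end{figure}

\section{The zigzag map from RAT to assembl\'ees}\label{sec:zigzag}

\begin{defn}[Zigzag map]
  Let \(R\in\RAT^+(n)\). A cell is \emph{turning} if it is free or holds
  an up-arrow. The \emph{zigzag path} from \(i\) starts on the northwest
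  border in strip \(i\) and travels toward the southeast border, switching
  to the other strip at every turning cell. If it ends at edge \(j\), put
  \(\tau(i)=-j\) when \(i\in\diag(R)\) and \(\tau(i)=j\) otherwise. We set
  \(\zeta(R)=\tau\).
\end{defn}

Our goal is the following theorem.

\begin{thm}[{\cite[Theorem~5.12]{CKMN}}]\label{thm:main}
  The map \(\zeta\) is a shape-preserving bijection from \(\RAT^+(n)\) to
  \(\A(n)\). If \(\tau=\zeta(R)\), then
  \begin{align*}
    \diag(R)&=\Neg(\tau), & \tile(R)&=\sinv(\tau), & \row(R)&=\wex(\tau),\\
    \topup(R)&=\RLmin^*(\tau), & \frow(R)&=\LRmax^*(\tau), &
    \fcell(R)&=\cro(\tau).
  \end{align*}
  In particular, \(\zeta\) maps \(\RAT^+(n,r)\) bijectively onto
  \(\A(n,r)\).
\end{thm}

We will show that RAT and assembl\'ees grow by the same rule. To state it,
we attach three sets \(D,O,U\) and a number \(N\) to each object.
\begin{center}
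  \begin{tabular}{c|l|l}
    & for a RAT \(R\) & for an assembl\'ee \(\tau\)\\ \hline
    \(D\) & \(\diag(R)\) & \(\Neg(\tau)\)\\
    \(O\) & \(D\) and the labels of the free rows
          & \(D\) and the positions of the special LR-maxima\\
    \(U\) & the \(i\) such that \((1,i)\) holds an up-arrow
          & the positions of the special RL-minima\\
    \(N\) & \(\fcell(R)\) & \(\cro(\tau)\)
  \end{tabular}
\end{center}
Let \(\prec\) be the order that lists the elements of \(D\) increasingly,
and then all other labels increasingly.

\begin{defn}
  A \emph{step} for an element of \(\RAT^+(n-1)\) or \(\A(n-1)\) is a pair
  \((t,S)\), where \(t\in\{0,1,2\}\) and
  \(S=\{k_1\prec\dots\prec k_s\}\subseteq O\), such that
  \begin{itemize}
  \item if \(t=2\), then \(S=\emptyset\);
  \item if \(t=1\), then \(S\cap D=\emptyset\);
  \item if \(t=0\), then \(S\ne\emptyset\) and \(S\cap D\) is a final
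    segment of \(D\), possibly empty.
  \end{itemize}
  The \emph{growth rule} for this step appends \(t\) to the shape, adds
  \(n\) to \(U\) if \(1\in S\), leaves \(U\) unchanged if \(1\notin S\),
  and replaces \((O,N)\) by
  \[
    (O',N')=
    \begin{cases}
      (O\cup\{n\},\ N) & \text{if } t=2,\\
      (D\cup S\cup\{n\},\ N+s) & \text{if } t=1,\\
      (\{i\in O:i\prec k_1\}\cup S,\ N+s-1) & \text{if } t=0.
    \end{cases}
  \]
  The step acts on a signed permutation \(\tau\) of \([n-1]\) by the
  \emph{shift} \(\tau\mapsto\tau'\), where
  \begin{equation}\label{eq:shift}
    \bigl(|\tau'(n)|,|\tau'(k_1)|,\dots,|\tau'(k_s)|\bigr)
    =\bigl(|\tau(k_1)|,\dots,|\tau(k_s)|,n\bigr).
  \end{equation}
  The other entries, and the signs at positions less than \(n\), are
  unchanged. The entry \(\tau'(n)\) is negative exactly when \(t=1\).
\end{defn}

\subsection{Adding a strip to a RAT}

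\begin{lemma}\label{lem:strip}
  For \(n\ge2\), the tableaux \(R'\in\RAT^+(n)\) correspond bijectively to
  the triples \((R,t,S)\) with \(R\in\RAT^+(n-1)\) and \((t,S)\) a step for
  \(R\). The passage from \(R\) to \(R'\) obeys the growth rule, and
  \(\zeta(R')\) is the shift of \(\zeta(R)\).
\end{lemma}

\begin{proof}
  Write \(\sh(R')=wt\), where \(t\) is the last letter. The sorting of
  \(wt\) first sorts \(w\) and then moves \(t\) to the left. Hence
  \(\Gamma_{wt}\) is \(\Gamma_w\) with strip \(n\) attached along its
  northwest border. This strip meets nothing if \(t=2\), all rows if
  \(t=1\), and all diagonal strips and rows if \(t=0\). Since equal letters
  are never exchanged, it meets them in the order \(\prec\) from top to
  bottom. No arrow in strip \(n\) points into \(\Gamma_w\), so deleting
  the strip leaves some \(R\in\RAT^+(n-1)\) without changing which cells
  of \(\Gamma_w\) are free. Let \(S\) be the set of \(i\) such that
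  \((i,n)\) is a turning cell.

  Given \(R\) and \(t\), we list the ways to fill strip \(n\). Its cells in
  nonfree rows of \(R\) are pointed to, so only the cells \((i,n)\) with
  \(i\in O\) matter. If \(t=1\), each of them is, independently, free or
  filled with a left-arrow. If \(t=0\), we choose one of them, say
  \((k_1,n)\), for the up-arrow, which points to those above it. Each of
  those below it is free if it lies in a diagonal strip, and is,
  independently, free or filled with a left-arrow if it lies in a row.
  Thus the fillings correspond exactly to the steps \((t,S)\), and the
  growth rule can be read from this description.

  Finally, put \(k_0=n\). For \(0\le j<s\), the zigzag path from \(k_j\)
  runs down strip \(n\) to the cell \((k_{j+1},n)\) and enters \(R\) in
  strip \(k_{j+1}\). The path from \(k_s\) ends at edge \(n\), and every
  other path enters \(R\) in the strip where it started. This is
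  \eqref{eq:shift}.
\end{proof}

\subsection{Adding a letter to an assembl\'ee}

The \emph{reading word} \(u(\tau)\) of an assembl\'ee \(\tau\) lists the
letters \(|\tau(i)|\) with \(i\) in the order \(\prec\), so the heads come
first. Since the heads increase, \(i\in O\) if and only if \(|\tau(i)|\)
is an LR-maximum of \(u(\tau)\).

Let \(\tau'\) be the shift of \(\tau\in\A(n-1)\) by a step \((t,S)\). Put
\(r=|D|\), \(m_j=|\tau(k_j)|\) for \(j\le s\), and \(m_{s+1}=n\). Cut the
word \(u(\tau)\,n\) at these letters:
\begin{equation}\label{eq:before}
  u(\tau)\,n=B_1\,m_1\;B_2\,m_2\;\cdots\;B_{s+1}\,m_{s+1}.
\end{equation}
Let \(x\) be the word consisting of \(|\tau'(n)|\) followed by the letters
\(|\tau'(i)|\), \(i<n\), in the order \(\prec\). Then \eqref{eq:shift}
says precisely that
\begin{equation}\label{eq:after}
  x=m_1\,B_1\;m_2\,B_2\;\cdots\;m_{s+1}\,B_{s+1}.
\end{equation}
The condition \(S\subseteq O\) is equivalent to
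\begin{equation}\label{eq:max}
  m_1<\dots<m_{s+1},\quad\text{and each \(m_j\) exceeds all letters of
    \(B_j\),}
\end{equation}
which in turn says that the \(m_j\) are exactly the LR-maxima of \(x\).
The passage from \eqref{eq:after} back to \eqref{eq:before} is one pass of
bubble sort.

\begin{lemma}\label{lem:letter}
  For \(n\ge2\), the shift is a bijection from the triples \((\tau,t,S)\),
  with \(\tau\in\A(n-1)\) and \((t,S)\) a step for \(\tau\), to \(\A(n)\).
\end{lemma}

\begin{proof}
  The heads at positions in \(D\) still increase after the shift, because
  only a final segment of them changes, each \(m_j\) being replaced by
  \(m_{j+1}\). If \(t=1\), they all lie in \(B_1\) and so are less than the
  new head \(m_1\). Hence \(\tau'\in\A(n)\).

  Conversely, let \(\tau'\in\A(n)\). It determines
  \(D=\Neg(\tau')\setminus\{n\}\), and therefore \(\prec\) and \(x\).
  Cutting \(x\) at its LR-maxima gives the unique factorization
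  \eqref{eq:after} satisfying \eqref{eq:max}, and necessarily
  \(m_{s+1}=n\). Then \eqref{eq:before} determines \(\tau\) and \(S\). We
  must take \(t=1\) if \(\tau'(n)<0\), and otherwise \(t=2\) or \(t=0\)
  according as \(S\) is empty or not.

  It remains to check that this triple is allowed. The word \(x\) begins
  with \(m_1h_1\cdots h_r\), where \(h_1<\dots<h_r\) are the heads of
  \(\tau'\) at the positions in \(D\). The LR-maxima of \(x\) among these
  heads are those exceeding \(m_1\). So \(S\cap D\) is a final segment of
  \(D\), and it is empty if \(t=1\), when \(m_1\) is the largest head.
  Moreover, \eqref{eq:before} begins with the \(r\) smallest of
  \(m_1,h_1,\dots,h_r\) in increasing order, so \(\tau\in\A(n-1)\).
  Finally, \(S\subseteq O\) by \eqref{eq:max}.
\end{proof}

\subsection{The statistics}

We first express crossings in terms of inversions.

\begin{lemma}\label{lem:crossing}
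  For an assembl\'ee \(\tau\) with \(\Neg(\tau)=\{d_1<\dots<d_r\}\), we
  have
  \begin{equation}\label{eq:crossing}
    \cro(\tau)+\inv(u(\tau))
    =\sum_{j:\,0<\tau(j)<j}\bigl(2(j-\tau(j))-1\bigr)+\sum_{p=1}^r(d_p-p).
  \end{equation}
\end{lemma}

\begin{proof}
  Split the pairs \(i<j\) with \(\tau(i)>\tau(j)>0\) into the set \(I_1\)
  of those with \(\tau(j)\ge i\) and the set \(I_2\) of those with
  \(\tau(j)<i\). Two arcs on the same side with negative left ends are
  nested, so every crossing \(((a,b),(c,d))\) has \(c>0\). We count
  crossings by their second arc \((c,d)\).

  Fix \(i\) with \(\tau(i)\ge i\). There are \(\tau(i)-i\) positions \(j\)
  with \(i\le|\tau(j)|<\tau(i)\). Those with \(j<i\) or \(\tau(j)<0\) give
  the upper crossings with second arc \((i,\tau(i))\), and the others give
  the pairs \((i,j)\in I_1\).

  Fix \(j\) with \(0<\tau(j)<j\). There are \(j-\tau(j)-1\) positions \(i\)
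  with \(\tau(j)<i<j\). Those with \(\tau(i)<\tau(j)\), negative entries
  included, give the lower crossings with second arc \((\tau(j),j)\), and
  the others give the pairs \((i,j)\in I_2\).

  The inversions of \(u(\tau)\) not counted by \(I_1\) or \(I_2\) begin
  with a head, and the \(p\)th head begins \(|\tau(d_p)|-p\) of them.
  Altogether,
  \[
    \cro(\tau)+\inv(u(\tau))=\sum_{\tau(i)\ge i}(\tau(i)-i)
    +\sum_{0<\tau(j)<j}(j-\tau(j)-1)+\sum_{p=1}^r(|\tau(d_p)|-p).
  \]
  Subtracting \(\sum_i(|\tau(i)|-i)=0\) from the right side gives
  \eqref{eq:crossing}.
\end{proof}

\begin{lemma}\label{lem:growth}
  The shift \(\tau\mapsto\tau'\) of an assembl\'ee obeys the growth rule.
\end{lemma}

\begin{proof}
  \emph{The shape.} A special LR-maximum \(\tau(i)\) exceeds \(i-1\)
  distinct positive integers, so \(\tau(i)\ge i\). Thus the shift leaves
  the entries with \(0<\tau(i)<i\) in place. The entries it changes keep
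  their signs and grow in absolute value, so the first \(n-1\) letters of
  the shape are unchanged. The last letter is \(t\), since
  \(|\tau'(n)|=m_1\) equals \(n\) exactly when \(S=\emptyset\).

  \emph{The set \(U\).} Let \(h=|\tau(1)|\) be the smallest head. The
  special RL-minima of \(\tau\) are the RL-minima of its subword of
  positive entries less than \(h\). These entries stay in place, as every
  \(m_j\) is at least \(h\). If \(1\notin S\), then the smallest head and
  this subword are unchanged, and so is \(U\). If \(1\in S\), then \(t=0\)
  and \(\tau'(n)=h<|\tau'(1)|\) is a special RL-minimum. The other special
  RL-minima of \(\tau'\) are less than \(h\), so they are those of
  \(\tau\).

  \emph{The set \(O\) and the number \(N\).} Write \(u=u(\tau)\) and
  \(u'=u(\tau')\). By \eqref{eq:max}, moving \(m_j\) to the left of
  \(B_j\) creates one inversion for each letter of \(B_j\), so
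  \[
    \inv(x)=\inv(u)+n-1-s.
  \]
  \begin{description}
  \item[Case \(t=2\)] Here \(u'=u\,n\), so \(O'=O\cup\{n\}\). By
    \eqref{eq:crossing}, \(N'=N\).
  \item[Case \(t=1\)] We get \(u'\) from \(x\) by moving \(m_1\) past the
    \(r\) old heads, which are smaller. The LR-maxima of \(u'\) are these
    heads and \(m_1,\dots,m_{s+1}\), so \(O'=D\cup S\cup\{n\}\). Also
    \(\inv(u')-\inv(u)=n-1-s-r\), while the right side of
    \eqref{eq:crossing} gains \(n-(r+1)\). Hence \(N'=N+s\).
  \item[Case \(t=0\)] We get \(u'\) from \(x\) by moving \(m_1\) to the
    end. The LR-maxima of \(u'\) are those of \(B_1\) and
    \(m_2,\dots,m_{s+1}\), so \(O'=\{i\in O:i\prec k_1\}\cup S\). The move
    creates \(n-m_1\) inversions and destroys \(m_1-1\), so
    \(\inv(u')-\inv(u)=2(n-m_1)-s\). The right side of \eqref{eq:crossing}
    gains \(2(n-m_1)-1\). Hence \(N'=N+s-1\).\qedhere
  \end{description}
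\end{proof}

The theorem now follows by comparing the two recursions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We show by induction on \(n\) that \(\zeta\) is a bijection from
  \(\RAT^+(n)\) to \(\A(n)\) preserving the shape (and hence \(D\)), \(O\),
  \(U\), and \(N\). For \(n=1\), the only tableau is a diagonal edge and
  its image is \(\bar1\). Both have shape \(1\), \(O=\{1\}\),
  \(U=\emptyset\), and \(N=0\).

  If the claim holds for \(n-1\), then \(R\in\RAT^+(n-1)\) and
  \(\zeta(R)\) have the same steps. By Lemmas~\ref{lem:strip}
  and~\ref{lem:letter}, the map \(\zeta\) on \(\RAT^+(n)\) is the
  composition of three bijections
  \[
    R'\longmapsto(R,t,S)\longmapsto(\zeta(R),t,S)\longmapsto\tau'\in\A(n).
  \]
  By Lemmas~\ref{lem:strip} and~\ref{lem:growth}, both sides obey the
  growth rule, which proves the claim for \(n\).

  The first three identities of the theorem follow from the equality of
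  the shapes. The last three follow from the equality of \(U\), of
  \(O\setminus D\), and of \(N\).
\end{proof}

\begin{example}
  The RAT in Figure~\ref{fig:RAT} and its assembl\'ee are built from
  \(\bar1\) as follows.
  \[
    \begin{array}{c|c|l|l|c}
      n & t & S & \tau & N\\ \hline
      2 & 2 & \emptyset & \bar1\,2 & 0\\
      3 & 2 & \emptyset & \bar1\,2\,3 & 0\\
      4 & 1 & 2,3 & \bar1\,3\,4\,\bar2 & 2\\
      5 & 0 & 1,4,2,3 & \bar2\,4\,5\,\bar3\,1 & 5\\
      6 & 1 & 3 & \bar2\,4\,6\,\bar3\,1\,\bar5 & 6\\
      7 & 0 & 4,6,3 & \bar2\,4\,7\,\bar5\,1\,\bar6\,3 & 8\\
      8 & 2 & \emptyset & \bar2\,4\,7\,\bar5\,1\,\bar6\,3\,8 & 8\\
      9 & 0 & 1,4,6,3 & \bar5\,4\,9\,\bar6\,1\,\bar7\,3\,8\,2 & 11
    \end{array}
  \]
  To undo the last step, form
  \(x=\mathbf2\,\mathbf5\,\mathbf6\,\mathbf7\,4\,\mathbf9\,1\,3\,8\), with
  the LR-maxima in bold. Bubble sort gives
  \(\mathbf2\,\mathbf5\,\mathbf6\,4\,\mathbf7\,1\,3\,8\,\mathbf9\), which
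  is the reading word for \(n=8\) followed by \(9\). The reading word
  \(567491382\) for \(n=9\) has \(21\) inversions, and
  \eqref{eq:crossing} reads \(11+21=27+5\).
\end{example}

\section{An application of the strip recursion}\label{sec:application}

Lemma~\ref{lem:strip} also gives the refined enumeration formula of
\cite[Theorem~4.10]{CKMN}, which is proved there with an insertion
bijection. We state it for extended RAT and follow the method of
\cite{CH}. Let \(a_j(R)\) be the number of arrows in the \(j\)th diagonal
strip of \(R\), and write \((z)_k=z(z+1)\cdots(z+k-1)\).

\begin{prop}
  For \(1\le r\le n\), we have
  \[
    \sum_{R\in\RAT^+(n,r)}\alpha^{\frow(R)}z_1^{a_1(R)}\cdots z_r^{a_r(R)}
    =\binom{n-1}{r-1}(\alpha+z_1+\dots+z_r)_{n-r}.
  \]
\end{prop}

\begin{proof}
  Call the left side \(F_{n,r}(\alpha)\). It is zero unless
  \(1\le r\le n\), and \(F_{1,1}=1\). Consider a tableau with \(f\) free
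  rows, and sum over the fillings of a new strip. If the new strip is the
  \(r\)th diagonal strip, the factor \(\alpha^f\) is replaced by
  \((\alpha+z_r)^f\). If there are already \(r\) diagonal strips and we add
  a row or a column, it is replaced by
  \[
    \alpha^{f+1}+\sum_{p=1}^f\alpha^p(\alpha+1)^{f-p}
    +\sum_{j=1}^rz_j(\alpha+1)^f=(\alpha+z_1+\dots+z_r)(\alpha+1)^f.
  \]
  The three terms come from a row, a column with its up-arrow in the
  \(p\)th free row, and a column with its up-arrow in the \(j\)th diagonal
  strip. Therefore, for \(n\ge2\),
  \[
    F_{n,r}(\alpha)=F_{n-1,r-1}(\alpha+z_r)
    +(\alpha+z_1+\dots+z_r)F_{n-1,r}(\alpha+1),
  \]
  and the formula follows by induction from Pascal's rule.
\end{proof}

\end{document}
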